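\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
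\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title[Harish-Chandra isomorphism for reductive group actions]
{Harish-Chandra isomorphism for reductive group actions
in positive characteristic and over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Knop's Harish-Chandra isomorphism for actions of a reductive group \(G\) beyond characteristic zero. It holds for every smooth \(G\)-variety, with no separability assumption, if the characteristic is odd and prime to the order of the Weyl group. For symmetric spaces, reductive spherical pairs and log homogeneous spherical schemes, it holds over every coefficient ring without \(2\)-torsion, and so does Chevalley restriction. The condition at \(2\) cannot be dropped.
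\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let \(G\) be a split connected reductive group with maximal torus \(T\), opposite Borel subgroups \(B,B^-\), and Weyl group \(W\). Write \(\fg=\fn^-\oplus\fh\oplus\fn\), \(\fb^-=\fn^-\oplus\fh\), \(U=U(\fg)\), and \(w\bullet\lambda=w(\lambda+\rho)-\rho\). Shi \cite{Shi} has shown that the isomorphism \(U^G\simeq\Sym(\fh)^{W,\bullet}\) holds over every commutative ring.

The algebra \(U^G\) consists of the bi-invariant differential operators on \(G\). In characteristic zero this is the first case of a much larger theory. Harish-Chandra \cite{HC} determined the invariant operators on symmetric spaces, and Knop \cite{Kn90,Kn94} attached a reflection group and a Harish-Chandra isomorphism to every smooth \(G\)-variety. We establish this theory in positive characteristic and, for spherical spaces, over rings. Differential operators are always crystalline, that is, without divided powers.

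First let \(k\) be an algebraically closed field of characteristic \(p\ne2\), possibly zero. Let \(X\) be a smooth connected \(G\)-variety, with ring of differential operators \(\cD(X)\) and moment map \(\mu:T^*X\to\fg^*\). Put \(\fg_x=\ker(\fg\to T_xX)\). The quotient
\[
\fa_X=\fb^-/\bigl(\fn^-+(\fb^-\cap\fg_x)\bigr)
\]
of \(\fh\) is the same for all general \(x\) (Lemma~\ref{lem:rank}). Define
\[
\begin{aligned}
\cZ(X)&=\{z\in\cD(X)^G: z\text{ is algebraic over the image of }U^G\},\\
\cC(X)&=\{f\in\cO(T^*X): f\text{ is algebraic over }\mu^*\Sym(\fg)^G\}.
\end{aligned}
\]

\begin{theorem}\label{thm:field}
Assume one of the following.
\begin{itemize}
\item[(a)] \(|W|\) is invertible in \(k\).
\item[(b)] The general value of \(\mu\) is conjugate to an element of \(\fh^*\) and has connected stabilizer.
\end{itemize}
Then there is a finite group \(W_X\subset\GL(\fa_X^*)\), generated by pseudo-reflections, with the following properties.
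\begin{enumerate}
\item The action of \(W_X\) is the linear part of an affine action \(\bullet\) on \(\fa_X^*\), in which each element acts as the restriction of some \(w\bullet\) with \(w\in W\).
\item The set \(\cZ(X)\) is a central subalgebra of \(\cD(X)^G\), and there are algebra isomorphisms
\[
\HC:\cZ(X)\iso\Sym(\fa_X)^{W_X,\bullet},\qquad
\res:\cC(X)\iso\Sym(\fa_X)^{W_X}.
\]
They are strict filtered and graded, respectively, and are compatible with the usual maps on \(U^G\) and \(\Sym(\fg)^G\). In case {\rm(a)} both algebras are polynomial rings and \(\gr\cZ(X)=\cC(X)\).
\item If \(\fb^-\to T_xX\) is surjective for some \(x\), then \(\cZ(X)=\cD(X)^G\) and \(\cC(X)=\cO(T^*X)^G\).
\end{enumerate}
\end{theorem}

Condition (a) does not involve \(X\). The variety may have any complexity, its stabilizers may be nonreduced, and it need not lift to characteristic zero.

Now let \(\Lambda\) be a Dedekind domain of characteristic zero, such as \(\Z\), and let \(G\) be split reductive over \(\Lambda\). We consider two kinds of spherical spaces \(X\) with a base point \(x\). Below, \(R\) is any commutative \(\Lambda\)-algebra.
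\begin{itemize}
\item[(A)] \(X=G/K\), where \(K\) is a closed reductive subgroup scheme and \(\fk=\Lie K\) satisfies \(\fk+\fb^-=\fg\). The point \(x\) is the trivial coset. Put
\[
\cZ_R=(U_R/U_R\fk_R)^{K_R}=\cD(X_R)^{G_R},\qquad
\cC_R=\Sym_R(\fg_R/\fk_R)^{K_R}.
\]
\item[(B)] \(X=Y\setminus\partial\), where \(Y\) is a smooth projective \(G\)-scheme with connected geometric fibers and \(\partial\) is a \(G\)-stable relative normal crossings divisor. We require that \(\fg\) generate \(T_Y(-\log\partial)\) and that \(\fb^-\to T_xX\) be surjective at a point \(x\in X(\Lambda)\). Let \(\cZ_R\) be the algebra of invariant logarithmic differential operators on \(Y_R\), and \(\cC_R\) that of invariant functions on its logarithmic cotangent bundle.
\end{itemize}
Smooth projective toroidal embeddings of complex spherical spaces are of type (B) \cite{BB}. In both cases put \(\fa=\fg/(\fn^-+\fg_x)\). We will see that \(\fa\) is dual to \(\Xi\otimes\Lambda\) for a saturated sublattice \(\Xi\subset X^*(T)\). Both actions of the group \(W_X\) of the geometric generic fiber preserve \(\Xi\). Evaluation at \(x\) followed by projection defines
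\[
\HC_R:\cZ_R\to U_R/(\fn^-U_R+U_R\fg_x)=\Sym_R(\fa_R),
\qquad \res_R:\cC_R\to\Sym_R(\fa_R).
\]
Write \(R[2]=\{c\in R:2c=0\}\).

\begin{theorem}\label{thm:ring}
In cases {\rm(A)} and {\rm(B)}, the maps \(\HC_R\) and \(\res_R\) are injective algebra homomorphisms for every \(R\), and \(\HC_R\) is strict filtered. If \(R[2]=0\), or if \(W_X\) acts faithfully on \(\Xi/2\Xi\), they are isomorphisms
\[
\HC_R:\cZ_R\iso\Sym_R(\fa_R)^{W_X,\bullet},\qquad
\res_R:\cC_R\iso\Sym_R(\fa_R)^{W_X}.
\]
\end{theorem}

No odd prime is excluded, and \(R\) may be a ring such as \(\Z/p^n\).

\begin{corollary}\label{cor:symmetric}
Suppose that \(1/2\in\Lambda\). Let \(\theta\) be an involution of \(G\) preserving \(T\), such that for each positive root \(\alpha\) either \(\theta\alpha<0\) or \(\theta\) is trivial on \(\fg_\alpha\). Put \(K=(G^\theta)^\circ\) and \(\fa=\fh^{-\theta}\), and let \(W_\theta\) be the restricted Weyl group. For every \(\Lambda\)-algebra \(R\),
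\[
(U_R/U_R\fk_R)^{K_R}\simeq\Sym_R(\fa_R)^{W_\theta,\bullet},\qquad
\Sym_R(\fg_R^{-\theta})^{K_R}\simeq\Sym_R(\fa_R)^{W_\theta}.
\]
\end{corollary}
\begin{proof}
The group \(K\) is closed and reductive \cite[Prop.~3.1.3]{Conrad}. The condition on roots gives \(\fk+\fb^-=\fg\) and \(\fg/(\fn^-+\fk)=\fh^{-\theta}\). Chevalley's theorem in characteristic zero gives \(W_X=W_\theta\). Now apply Theorem~\ref{thm:ring}.
\end{proof}

Every complex involution has such a form over \(\Z[1/2,\sqrt{-1}]\), by the formulas in \cite[\S2]{Kolb}.

\subsection{The prime two}

For \(X=G\), Shi's Harish-Chandra isomorphism needs no condition at \(2\). That part of his theorem is not contained in ours, and it does not extend to symmetric spaces.

Take \(G=\GL_3\) over \(\Z\), with \(B^-\) lower triangular. Let \(K\simeq\GL_1\times\GL_2\) be the stabilizer of the line \(\Z(e_1+e_3)\) and the plane \(\Z e_1+\Z e_2\). The matrix units \(E_{21},E_{31},E_{32},E_{33}\) give a basis of \(\fg/\fk\). Thus we are in case (A), with \(\Xi=\Z\rho\). The factor \(\GL_1\) acts on \(\fg/\fk\) with weights \(\pm1\), so \(\cC_R\) vanishes in degree one for every \(R\). Hence \(W_X=\{\pm1\}\), and its generator is induced by the longest element of \(W\). On the coordinate \(a\) dual to \(\rho\), the two actions are
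\[
a\longmapsto-a,\qquad a\longmapsto-a-2.
\]
If \(0\ne c\in R[2]\), then \(ca\) is invariant for both. By strictness it lies in neither image. For this pair, each map is therefore an isomorphism onto the invariants exactly when \(R[2]=0\).

\subsection{Earlier methods}

Knop \cite{Kn94} compactifies \(X\) so that the subspaces \(\fg_x\) extend to a vector bundle. He then lifts symbols to operators by a vanishing theorem derived from Koll\'ar's, and passes to invariants by complete reducibility. We use his compactification and his sheaf of operators. The other two tools are unavailable in characteristic \(p\), and we replace them by an elementary argument. This also gives a new proof of his isomorphism in characteristic zero.

For symmetric pairs over a field of good odd characteristic, under the standard hypotheses on \(G\), Chevalley restriction is due to Levy \cite[Thm.~4.9]{Levy}. Knop \cite{Kn14} constructed little Weyl groups of spherical varieties in characteristic \(p\ne2\) from their valuation cones. We do not compare those groups with ours when \(p>0\). We also leave open whether Theorem~\ref{thm:field} holds for odd \(p\) when both (a) and (b) fail.

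The use of the \(p\)-center goes back to Kac and Weisfeiler \cite{KW}. Lemma~\ref{lem:rank} is a Lie algebra version of an argument in \cite{Kn95}, and Lemma~\ref{lem:reflections} adapts the purity argument of \cite{Kn90}.

\subsection{Strategy of proof}

Put \(S=\Sym(\fa)\). The main step is Theorem~\ref{thm:intersection}, which we call \emph{the intersection lemma}. It states that
\[
\cZ_R=\cZ_R[\Delta^{-1}]\cap S_R
\]
for every invariant operator \(\Delta\) whose symbol is nonzero on all fibers. In other words, Harish-Chandra projection detects the poles of an invariant operator. The reason is that a power of the leading polar coefficient is an invariant function on a divisor, and such a function is determined by its values on \(\fa^*\).

It then suffices to identify \(\cZ_R\) generically. In characteristic \(p\), the \(p\)-center lifts the \(p\)-th power of every invariant symbol, and Galois theory removes the power. Characteristic zero follows by reduction modulo large primes. Over a ring, the quotient by \(W_X\) is generically a torsor, and this reduces the problem to characteristic zero.

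\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects facts from invariant theory. Section~\ref{sec:intersection} proves the intersection lemma, and Section~\ref{sec:field} gives the generic calculation over a field. Theorems~\ref{thm:field} and~\ref{thm:ring} are proved in Sections~\ref{sec:varieties} and~\ref{sec:rings}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and coadjoint orbits}\label{subsec:coadjoint}

Reductive group schemes have connected fibers, and invariants are taken in the sense of group schemes. Filtrations \(F_\bullet\) are exhaustive, with \(F_{-1}=0\). We write \(\Phi\) for the roots, \(e_\alpha\) for root vectors, and \(h_\alpha=[e_\alpha,e_{-\alpha}]\) for coroots. Extension by zero embeds \(\fh^*\) in \(\fg^*\).

Over an algebraically closed field, each \(\lambda\in\fh^*\) has a closed orbit and a smooth stabilizer, with Lie algebra \(\fh+\sum_{\lambda(h_\alpha)=0}\fg_\alpha\). Every element of \(\fg^*\) is conjugate into \((\fn^-)^\perp\) \cite[Lem.~3.1]{Shi}. On \((\fn^-)^\perp\), invariant polynomials factor through restriction to \(\fh\). The algebra \(\Sym(\fh)\) is finite over \(\Sym(\fg)^G\). If \(p\ne2\), then \(U^G\simeq\Sym(\fh)^{W,\bullet}\) and \(\Sym(\fg)^G\simeq\Sym(\fh)^W\) \cite[Thms.~1.1 and~1.3]{Shi}.

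\subsection{Geometric reductivity}\label{subsec:reductivity}

Let a split reductive group \(K\) act on a commutative algebra \(A\). We use the following facts \cite{Seshadri,FK}. Over any base ring, an invariant of a quotient of \(A\) by a stable ideal has a power that lifts to \(A^K\). Over a field, if \(A\) is finitely generated, then so is \(A^K\), and \(A^K\) separates disjoint closed stable subsets of \(\Spec A\). In that case a finite equivariant map \(A\to A'\) induces a finite map \(A^K\to A'^K\).

\subsection{Finite groups of affine transformations}

Let \(k\) be algebraically closed, let \(\fa\) be a quotient of \(\fh\), and put \(S=\Sym(\fa)\). The first lemma is the theory of decomposition groups \cite[Ch.~V, \S2, no.~2]{Bourbaki}, applied to the prime ideal defining \(\fa^*\).

\begin{lemma}\label{lem:galois}
Let \(W\) act on \(\fh^*\) by the linear action or the dot action. Then \(k(\fa^*)\) is a finite normal extension of the fraction field of the image of the invariants. Its automorphisms are the restrictions of those elements of \(W\) that preserve \(\fa^*\). The extension is Galois if \(|W|\) is invertible in \(k\).
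\end{lemma}

\begin{lemma}\label{lem:symbols}
Let \(\Gamma\) be a finite group of affine transformations of \(\fa^*\) containing no nonzero translation, and let \(\overline\Gamma\) be its group of linear parts. If a subalgebra \(A\subset S\) has fraction field \(k(\fa^*)^\Gamma\), then \(\gr A\) has fraction field \(k(\fa^*)^{\overline\Gamma}\).
\end{lemma}
\begin{proof}
The field \(L=\Frac\gr A\) is fixed by \(\overline\Gamma\) and contains the leading form of every element of \(S^\Gamma\). For \(a\in\fa\), each coefficient of \(\prod_\gamma(t-\bar\gamma a)\) is zero or is the leading form of the corresponding coefficient of \(\prod_\gamma(t-\gamma a)\). So it lies in \(L\). For general \(a\) the roots \(\bar\gamma a\) are distinct. Hence \(k(\fa^*)/L\) is Galois, and each of its automorphisms \(\tau\) satisfies \(\tau a\in\overline\Gamma a\) for all \(a\in\fa\). Since \(\fa\) is not a finite union of proper subspaces, \(\tau\in\overline\Gamma\).
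\end{proof}

\section{The intersection lemma}\label{sec:intersection}

\subsection{Models}

Let \(G\) be split reductive over a ring \(\Lambda\). To treat all our spaces together, we define a \emph{model} to consist of the following data.
\begin{itemize}
\item[(M1)] A closed reductive subgroup scheme \(K\subset G\), and a flat projective \(K\)-scheme \(Y\) whose geometric fibers are integral and normal.
\item[(M2)] A \(K\)-stable subbundle \(\fs\subset\cO_Y\otimes\fk\) killed by the action map \(\cO_Y\otimes\fk\to\operatorname{Der}_\Lambda\cO_Y\).
\item[(M3)] A point \(o\in Y(\Lambda)\) of one of two types. Either \(\fs_o+\fb^-=\fg\), and we put \(\fq=\fs_o\); or \(K=G\) and \(o\) is fixed by \(B\), and we put \(\fq=\fs_o+\fn\).
\end{itemize}
Let \(E=\fs^\perp\subset Y\times\fg^*\). The projection \(\mu:E\to\fg^*\) is proper. We also write \(\cO_E\) for its direct image on \(Y\). Give \(\cO_Y\otimes U\) the \(\cO_Y\)-linear product, and put
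\[
\cV=(\cO_Y\otimes U)/(\cO_Y\otimes U)\fs.
\]

Differentiating the \(K\)-action gives operators \(L_\xi\) on \(\cO_Y\otimes U\), for \(\xi\in\fk\). If \(s=\sum a_i\otimes\xi_i\) is a local section of \(\fs\), then (M2) gives \(\sum a_iL_{\xi_i}=\ad s\). This has two consequences. First, \(\fs\) is a Lie subalgebra, so PBW gives \(\gr\cV=\cO_E\). Second, an invariant section \(z\) of \(\cV\) satisfies \(\fs z=0\), so right multiplication by \(z\) is an equivariant endomorphism of \(\cV\).

For a \(\Lambda\)-module \(N\), put
\[
\cZ(N)=H^0(Y,\cV\otimes N)^K,\qquad \cC(N)=H^0(Y,\cO_E\otimes N)^K.
\]
These functors are left exact, and commute with filtered colimits and flat base change. Write \(\cZ=\cZ(\Lambda)\) and \(\cC=\cC(\Lambda)\). These are algebras, and \(\gr\cZ\subset\cC\). For a \(\Lambda\)-algebra \(R\), the algebras of the model over \(R\) are \(\cZ(R)\) and \(\cC(R)\).

\subsection{Harish-Chandra projection}

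In both cases of (M3), \(\fq\) is a subalgebra and a direct summand of the module \(\fg\), and \(\fq+\fb^-=\fg\). Put
\[
\fa=\fg/(\fn^-+\fq),\qquad S=\Sym(\fa).
\]
Then \(\fa^*\) lies in the fiber \(E_o\), and restriction to \(\fh\) embeds it in \(\fh^*\). PBW gives \(U/U\fq=U(\fb^-)/U(\fb^-)(\fb^-\cap\fq)\), and hence \(U/(\fn^-U+U\fq)=S\). Evaluation at \(o\) therefore defines a filtered map on sections
\[
\HC:\cV\longrightarrow U/U\fs_o\longrightarrow S.
\]
Its associated graded map is the restriction \(\res\) to \(\fa^*\subset E\). On \(U^G\) and \(\Sym(\fg)^G\), these are the usual maps followed by \(\Sym(\fh)\to S\).

For \(z\in\cZ\), the image of \(z\) in \(U/U\fq\) is killed by \(\fq\). In the second case of (M3) this uses its \(B\)-invariance. Right multiplication by \(z\) thus induces a \(\Sym(\fh)\)-linear endomorphism of \(S\), so
\begin{equation}\label{eq:mult}
\HC(vz)=\HC(v)\HC(z)\qquad(v\in\cV,\ z\in\cZ).
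\end{equation}

Let \(k\) be an algebraically closed field over \(\Lambda\). Then \(\cC(k)\) is a finitely generated domain, and \(S_k\) is finite over it by \S\ref{subsec:coadjoint}. An element of \(k(E_k)\) integral over \(\cC(k)\) is regular because \(E_k\) is normal, and invariant because \(K\) is connected. So \(\cC(k)\) is normal, and its fraction field is algebraically closed in \(k(E_k)\).

We call the model \emph{full} if \(\fa\) is projective and \(\dim\cC(k)=\dim\fa_k\) for every such \(k\). In that case \(\fa_k^*\to\Spec\cC(k)\) is surjective, and \(\res:\cC(k)\to S_k\) is injective.

\subsection{Fibers and specialization}

\begin{lemma}\label{lem:constant}
Let \(f:P\to\Spec A\) be a proper surjective \(K\)-morphism with connected fibers, between schemes of finite type over an algebraically closed field. Let \(P'\) be the reduced preimage of a closed stable subset. Then every invariant regular function \(\phi\) on \(P'\) is constant on the fibers of \(P'\to\Spec A^K\).
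\end{lemma}
\begin{proof}
The function \(\phi\) is constant on the fibers of \(f\). Distinct level sets of \(\phi\) therefore have disjoint closed stable images in \(\Spec A\), and \(A^K\) separates these images.
\end{proof}

\begin{lemma}\label{lem:specialization}\leavevmode
\begin{enumerate}
\item A model over a Noetherian domain is full if its geometric generic fiber is full.
\item Let \(\Lambda\) be a complete discrete valuation ring with algebraically closed residue field \(k\). Two points of \(E(k)\) that are not separated by \(\cC\) are not separated by \(\cC(k)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\Lambda\) be as in (2), with fraction field \(F\). The group \(K\) is then split. Put \(A=H^0(E,\cO)\otimes k\). By Stein factorization, \(E_k\to\Spec A\) is proper and surjective with connected fibers. Every element of \(A^K\) has a power in the image of \(\cC\). So (2) follows from Lemma~\ref{lem:constant}.

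Since \(H^0(E_k,\cO)\) is finite over \(A\), the algebra \(\cC(k)\) is integral over the image of \(\cC\). The graded pieces of \(\cC\) are free of finite rank, so the Hilbert function of this image is at most that of \(\cC(F)\). Hence
\[
\dim\fa_F\le\dim\fa_k\le\dim\cC(k)\le\dim\cC(F).
\]
The local ring of a Noetherian domain at a nonzero prime is dominated by a valuation ring as in (2). Under the hypothesis of (1), the four numbers are therefore equal at every point. In particular \(\fa\) has constant rank and is projective.
\end{proof}

\subsection{Proof of the lemma}

\begin{lemma}\label{lem:poles}
Consider a full model over an algebraically closed field, and let \(0\ne\delta\in\cC\). Then restriction \(H^0(E,\cO_E/\delta)^K\to S/\res(\delta)\) is injective.
\end{lemma}
\begin{proof}
Let \(E'\) be the reduced zero locus of \(\delta\), and let \(v_1,\dots,v_m\) be the valuations of its components. Let \(g\ne0\) be an invariant section, with local lifts \(\tilde g\in\cO_E\). The number
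\[
\min\bigl(v_i(\tilde g),v_i(\delta)\bigr)/v_i(\delta)
\]
depends only on \(g\) and \(i\). Write the least of these numbers as \(a/b\), with integers \(a\ge0\) and \(b>0\). Since \(E\) is normal and \(g\ne0\), we have \(a<b\). Normality also shows that \(\tilde g^b/\delta^a\) is regular.

Replacing \(\tilde g\) by \(\tilde g+u\delta\) changes this function by multiples of \(\tilde g^{b-j}\delta^{j-a}\) with \(j\ge1\). Each such term has valuation at least \(j(1-a/b)v_i(\delta)>0\). The functions \(\tilde g^b/\delta^a\) therefore glue to an invariant regular function \(\phi\) on \(E'\). It is nonzero on any component attaining the minimum.

By fullness and Lemma~\ref{lem:constant}, applied with \(A=H^0(E,\cO)\), there is \(\lambda\in\fa^*\cap E'\) with \(\phi(\lambda)\ne0\). Suppose that \(g\) restricts to zero. Then \(\res\tilde g=u\res\delta\) near \(\lambda\), with \(u\) regular. Since \(\res\delta\ne0\), we obtain
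\[
\res(\tilde g^b/\delta^a)=u^b(\res\delta)^{b-a}.
\]
This vanishes at \(\lambda\), a contradiction.
\end{proof}

\begin{theorem}[The intersection lemma]\label{thm:intersection}
Consider a full model over a Noetherian ring \(\Lambda\), and let \(N\) be any \(\Lambda\)-module.
\begin{enumerate}
\item The maps \(\res:\cC(N)\to S\otimes N\) and \(\HC:\cZ(N)\to S\otimes N\) are injective, and the second is strict. We regard them as inclusions.
\item Let \(\Delta\in\cZ\) have a symbol that is nonzero on every geometric fiber. Then
\[
\cZ(N)=\cZ(N)[\Delta^{-1}]\cap(S\otimes N)
\quad\text{in }(S\otimes N)[\Delta^{-1}].
\]
The same holds for \(\cC(N)\) and a homogeneous \(\delta\in\cC\) that is nonzero on every geometric fiber.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider a morphism between left exact functors of \(N\) that commute with filtered colimits. The class of modules on which it is injective is closed under submodules, extensions and filtered colimits. If the class contains all algebraically closed fields over \(\Lambda\), it contains \(\Lambda/\mathfrak p\) for every prime \(\mathfrak p\), and hence every module.

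This principle gives injectivity of \(\res\). Taking symbols gives the rest of (1).

For (2), let \(\delta\) be the symbol of \(\Delta\), or the given element of \(\cC\). It is a nonzerodivisor on every geometric fiber of \(E\) and of \(\fa^*\). By the fiberwise flatness criterion, it is a nonzerodivisor in \(\cO_E\) and in \(S\), and both quotients are flat over \(\Lambda\). So \(\delta\) also acts injectively on \(\cO_E\otimes N\) and \(S\otimes N\). The principle above and Lemma~\ref{lem:poles} show that
\begin{equation}\label{eq:poles}
H^0\bigl(Y,(\cO_E/\delta)\otimes N\bigr)^K\longrightarrow(S/\delta)\otimes N
\end{equation}
is injective. The quotient filtrations satisfy
\[
\gr\bigl((\cV/\cV\Delta)\otimes N\bigr)=(\cO_E/\delta)\otimes N,\qquad
\gr\bigl((S/\Delta)\otimes N\bigr)=(S/\delta)\otimes N.
\]
By \eqref{eq:mult}, \(\HC\) induces a filtered map
\[
H^0\bigl(Y,(\cV/\cV\Delta)\otimes N\bigr)^K\longrightarrow(S/\Delta)\otimes N.
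\]
It is injective, since it acts on symbols by \eqref{eq:poles}.

Now let \(z\in\cZ(N)\) satisfy \(\HC(z)=f\Delta\), with \(f\in S\otimes N\). Then \(z\) is locally divisible by \(\Delta\). Multiplication by \(\Delta\) is injective for all coefficient modules, so the local quotients glue to an invariant section \(z'\), and \(\HC(z')=f\). Iterating proves the assertion for \(\cZ(N)\). The assertion for \(\cC(N)\) follows from \eqref{eq:poles} in the same way.
\end{proof}

\section{Harish-Chandra isomorphism for models over a field}\label{sec:field}

Fix a full model over an algebraically closed field \(k\) of characteristic \(p\ne2\). In this section we assume that \(\fs\) is the whole kernel of the action map. The intersection lemma and the normality of \(\cC\) give
\begin{equation}\label{eq:saturated}
\cZ=S\cap\Frac\cZ,\qquad \cC=S\cap\Frac\cC.
\end{equation}

\subsection{The \texorpdfstring{\(p\)}{p}-center}

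Suppose that \(p>0\). For general \(y\), the space \(\fs_y\) is the Lie algebra of a stabilizer group scheme, so it is restricted. Since \(Y\) is integral, \(\fs\) is a restricted \(\cO_Y\)-subalgebra of \(\cO_Y\otimes\fg\). Consider the ring homomorphism with central image
\[
\wp:\cO_Y\otimes\Sym(\fg)\longrightarrow\cO_Y\otimes U,\qquad
a\longmapsto a^p,\quad \xi\longmapsto\xi^p-\xi^{[p]}\qquad(a\in\cO_Y,\ \xi\in\fg).
\]
It sends \(\fs\) into \((\cO_Y\otimes U)\fs\), so it induces an equivariant additive map \(\wp:\cO_E\to\cV\). The symbol of \(\wp(f)\) is \(f^p\) for homogeneous \(f\). Hence
\begin{equation}\label{eq:sandwich}
\cC^p\subset\gr\cZ\subset\cC.
\end{equation}

The subalgebras \(\fn^-\) and \(\fq\) are restricted as well. Thus \(\fa\) is a restricted quotient of \(\fh\), and \(\wp\) sends the ideal generated by \(\fn^-+\fq\) into \(\fn^-U+U\fq\). It follows that
\begin{equation}\label{eq:AS}
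\HC\circ\wp=\wp_{\fa}\circ\res.
\end{equation}
Here \(\wp_{\fa}\) is the \(p\)-semilinear endomorphism of \(S\) given on a toral basis by \(a_i\mapsto a_i^p-a_i\).

\subsection{The image of Harish-Chandra projection}

We use the following condition on a subalgebra \(Z_0\subset\cZ\).
\begin{itemize}
\item[(\(*\))] \(\Frac Z_0=k(\fa^*)^{\Gamma_0}\) for a group \(\Gamma_0\) of restrictions of maps \(w\bullet\), \(w\in W\), that contains no nonzero translation.
\end{itemize}
If \(|W|\) is invertible in \(k\), the image of \(U^G\) satisfies (\(*\)). This follows from Lemma~\ref{lem:galois}, since a nonzero translation has order \(p\) or infinite order.

\begin{proposition}\label{prop:model}
Suppose that some \(Z_0\) satisfies \((*)\). Then there is a subgroup \(\Gamma\subset\Gamma_0\) with
\[
\cZ=S^\Gamma,\qquad\cC=S^{\overline\Gamma}.
\]
If \(|W|\) is invertible in \(k\), then \(\gr\cZ=\cC\).
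\end{proposition}
\begin{proof}
Galois theory and \eqref{eq:saturated} give \(\cZ=S^\Gamma\) for some \(\Gamma\subset\Gamma_0\). Lemma~\ref{lem:symbols} gives
\[
k(\fa^*)^{\overline\Gamma}=\Frac\gr\cZ\subset\Frac\cC.
\]
By \eqref{eq:saturated}, it remains to show that \(\overline\Gamma\) fixes \(\cC\). The last assertion then follows by averaging over \(\Gamma\).

If \(p>0\), then \(\overline\Gamma\) fixes \(\cC^p\) by \eqref{eq:sandwich}, and hence fixes \(\cC\).

If \(p=0\), it suffices to prove that \(\gr\cZ=\cC\). Descend the model to a finitely generated subring \(\Lambda\subset k\) in which \(2|W|\) is invertible. We may arrange that \(\fs\) is the whole kernel of the action map on every fiber. This model is full by Lemma~\ref{lem:specialization}.

Fix \(d\). After localizing \(\Lambda\), the module \(H^0(Y,F_d\cV)\) and its submodule of \(\fk\)-invariants are free and commute with base change. We may also assume that \(\cC(\Lambda)_{\le d}\otimes k'\to\cC(k')\) is injective for every field \(k'\) over \(\Lambda\). Take for \(k'\) the algebraic closure of a finite residue field. Since \(\fk\)-invariants and \(K\)-invariants agree over \(k\), the case \(p>0\) gives
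\[
\dim F_d\cZ(k)\ \ge\ \dim F_d\cZ(k')\ =\ \dim\cC(k')_{\le d}\ \ge\ \dim\cC(k)_{\le d}.
\]
As \(d\) is arbitrary, \(\gr\cZ(k)=\cC(k)\).
\end{proof}

\section{Arbitrary \texorpdfstring{\(G\)}{G}-varieties}\label{sec:varieties}

Let \(X\) be a smooth connected \(G\)-variety over an algebraically closed field \(k\) of characteristic \(p\ne2\).

\subsection{Construction of a full model}

For \(x\in X\), put \(\fa(x)=\fb^-/(\fn^-+(\fb^-\cap\fg_x))\).

\begin{lemma}\label{lem:rank}
Only finitely many quotients \(\fa(x)\) of \(\fh\) occur. One of them, \(\fa_X\), occurs on a dense open set \(X_1\), and \(\dim\fa(x)\le\dim\fa_X\) for all \(x\in GX_1\).
\end{lemma}
\begin{proof}
The kernel of \(\fh\to\fa(x)\) is a restricted subalgebra if \(p>0\), and an algebraic one if \(p=0\). So it is defined over the prime field. This also applies to geometric generic points. Hence \(\fa(x)\) is constant on a dense open subset of every irreducible subvariety \(X'\); write \(r(X')\) for its dimension there. Finiteness follows by Noetherian induction.

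Let \(Q\supsetneq B^-\) be a minimal parabolic. The Lie algebra of its Levi quotient is \(\mathfrak{sl}_2\oplus\fz\), with \(\fz\) central. Let \(\fr\) be the image of \(\fg_x\cap\Lie Q\) in this algebra, and \(\fr'\) its projection to \(\mathfrak{sl}_2\). For a Borel subalgebra \(\fb'\) with unipotent radical \(\fn'\), consider the dimension of the image of \(\fr\cap\fb'\) in \(\fb'/\fn'\). It is at least \(\dim(\fr\cap\fz)\).
\begin{itemize}
\item If \(\dim\fr'\le1\), this bound is attained for general \(\fb'\).
\item Otherwise \(\fr'\) is a Borel subalgebra or all of \(\mathfrak{sl}_2\), and \(\fr\supset[\fr',\fr']\). The dimension is then \(\dim(\fr\cap\fz)+1\) for every \(\fb'\).
\end{itemize}
Thus \(\dim\fa(qx)\ge\dim\fa(x)\) for general \(q\in Q\), and so \(r(\overline{QX'})\ge r(X')\). Start with \(X'=\overline{B^-x}\) and apply this along a reduced word for the longest element of \(W\). We obtain \(\dim\fa(x)\le r(\overline{Gx})\). If \(Gx\) meets \(X_1\), the right side is \(\dim\fa_X\).
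\end{proof}

By \cite{Sumihiro}, a dense stable open subset of \(X\) embeds equivariantly in a projective space. Shrink it so that \(\dim\fg_x\) is constant. Take the closure of the graph of \(x\mapsto\fg_x\) in the product of this projective space with a Grassmannian, and let \(Y\) be its normalization. With \(K=G\) and the tautological bundle \(\fs\), conditions (M1) and (M2) hold, and \(\fs\) is the whole kernel of the action map.

Embed \(Y\) equivariantly in some \(\mathbb P(V)\) that it spans. Choose a cocharacter \(\eta\) of \(T\) that is negative on the positive roots and separates the weights of \(V\). For general \(x\), the limit \(o(x)=\lim_{t\to0}\eta(t)x\) is the projection of \(x\) to the weight space on which \(\eta\) is least. It is therefore fixed by \(B\). We take one of these points as \(o\). Put \(r=\dim\fa_X\).

\begin{proposition}\label{prop:full}
This model is full, and \(\fa=\fa_X\). For general \(x\) and every \(f\in\cC\),
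\begin{equation}\label{eq:conormal}
f(x,\xi)=(\res f)(\xi|_\fh)\qquad\text{for }\xi\in(\fg_x+\fn^-)^\perp.
\end{equation}
\end{proposition}
\begin{proof}
The space \(\fs_{o(x)}\) is spanned by the components of least \(\eta\)-weight of elements of \(\fg_x\). So \(\fs_{o(x)}\cap\fh\) is the projection of \(\fg_x\cap\fb^-\) to \(\fh\), which gives \(\fa=\fa_X\).

Since \(\mu\) is proper, \(\cC\) is finite over \(\Sym(\fg)^G\). Thus \(\dim\cC\) is the dimension of the image of \(E\) in \(\fh^*/W\). A general point of \(E\) is conjugate to some \((x,\xi)\) with \(x\in GX_1\) and \(\xi\in(\fg_x+\fn^-)^\perp\). Its image is the class of \(\xi|_\fh\in\fa(x)^*\). Lemma~\ref{lem:rank} gives \(\dim\cC\le r\), so the model is full.

For \(x,\xi\) as in \eqref{eq:conormal}, the points \(\eta(t)(x,\xi)\) tend to \((o(x),\xi|_\fh)\). Hence \(f(x,\xi)=f(o(x),\xi|_\fh)\). As \(f\) is integral over \(\Sym(\fg)^G\), the polynomial \(f(o(x),\cdot)\in S\) is a root of a monic equation independent of \(x\). It is therefore independent of \(x\), which ranges over an irreducible variety.
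\end{proof}

\subsection{Semisimple moment values}

The next lemma handles case (b). Here we need more invariants than those coming from \(U^G\). Let \(\overline U\) be the image of \(U\) in \(H^0(Y,\cV)\). The kernel is a \(G\)-stable left ideal, hence two-sided. The antipode identifies \(\overline U^{\rm op}\) with the image of \(U\) in \(\cD(X)\), so \(\overline U\) is a domain; see \S\ref{subsec:proof}. Put \(\Phi_0=\{\alpha\in\Phi:\fa^*(h_\alpha)=0\}\).

\begin{lemma}\label{lem:semisimple}
Assume {\rm(b)} and \(p>0\). Then \(Z_0=\overline U^G\) satisfies \((*)\). Each element of \(\Gamma_0\) is the restriction of some \(w\bullet\) with \(w\Phi_0^+\subset\Phi^+\).
\end{lemma}
\begin{proof}
Let \(\Omega\subset\mu(E)\) be a dense stable open set of elements as in (b). By fullness, \(E\) and \(\fa^*\) have the same image in \(\fh^*/W\). Hence \(\Omega\subset G\fa^*\). Let \(M\) be the stabilizer of a general \(\lambda\in\fa^*\), and put \(C_0=\cO(\mu(E))^G\).

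\smallskip\noindent\emph{Separability.}
The dominant map \(G/M\times\fa^*\to\mu(E)\) has injective differential at \((1,\lambda)\), so it is generically finite and separable. Suppose that \(f\in k(\fa^*)\) and \(f^p\in\Frac C_0\). Then \(f\) is an invariant rational function on \(\mu(E)\). The zero set of its ideal of denominators misses a general orbit, and that orbit is closed. So the ideal contains a nonzero invariant, and \(f\in\Frac C_0\). The extension \(k(\fa^*)/\Frac C_0\) is normal by Lemma~\ref{lem:galois}, and we have just shown that it is separable.

Since \(\wp(C_0)\subset Z_0\), equation \eqref{eq:AS} shows that \(k(\fa^*)/\Frac Z_0\) is separable too. By Lemma~\ref{lem:galois} it is Galois, and its group \(\Gamma_0\) consists of restrictions of maps \(w\bullet\).

\smallskip\noindent\emph{Simple modules.}
For \(\lambda\in\fh^*\), define \(\chi_\lambda\in\fh^*\) by \(\chi_\lambda(H)^p=\lambda(H)^p-\lambda(H^{[p]})\). Let \(L(\lambda)\) be the unique simple quotient of the baby Verma module with highest weight \(\lambda\) and \(p\)-character \(\chi_\lambda\). Its \(\fn^-\)-coinvariants form a line of weight \(\lambda\), so these modules are pairwise nonisomorphic.

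Let \(v\) be the highest weight vector, and let \(\alpha\) be simple with \(\lambda(h_\alpha)\notin\F_p\). Then \(e_{-\alpha}^{p-1}v\) is nonzero, has weight \(\lambda+\alpha\), and is killed by \(s_\alpha\fn\). So the twist of \(L(\lambda)\) by \(s_\alpha\) is \(L(s_\alpha\bullet\lambda)\). If \(\lambda\in\fa^*\) is general and \(w\Phi_0^+\subset\Phi^+\), induction along a reduced word shows that \(L(w\bullet\lambda)\) is a \(G\)-twist of \(L(\lambda)\).

For \(\lambda\in\fa^*\), the module \(L(\lambda)\) is a quotient of \(U/U\fq\). Hence it is a \(\overline U\)-module, on which \(z\in Z_0\) acts by \(\HC(z)(\lambda)\). Let \(P\) be the spectrum of the center of \(\overline U\). It is finite over the Frobenius twist of \(\mu(E)\), and \(\cO(P)^G=Z_0\). The domain \(\overline U\) is generically Azumaya, so we may shrink \(\Omega\) to make it Azumaya over \(\Omega\). Over \(\Omega\), points of \(P\) then correspond to simple modules, and all orbits in \(P\) are closed.

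\smallskip\noindent\emph{The group \(\Gamma_0\).}
Let \(\gamma\in\Gamma_0\). The reflections in \(\Phi_0\) fix \(\fa^*\), so we can choose \(w\) inducing \(\bar\gamma\) with \(w\Phi_0^+\subset\Phi^+\). Let \(\lambda\in\fa^*\) be general. The algebra \(Z_0\) does not separate \(L(\gamma\lambda)\) from \(L(\lambda)\), so these modules are twists of one another. Thus \(L(\gamma\lambda)\) is a twist of \(L(w\bullet\lambda)\). Both have \(p\)-character \(w\chi_\lambda\). Its stabilizer is connected and so acts trivially on the finite fiber of \(P\). It follows that \(\gamma\lambda=w\bullet\lambda\). If \(\gamma\) is a translation, we may take \(w=1\), and then \(\gamma=1\).
\end{proof}

In both cases (a) and (b), Proposition~\ref{prop:model} now applies with some \(Z_0\subset\overline U\). We define \(W_X=\overline\Gamma\), with dot action given by \(\Gamma\).

\subsection{Generation by pseudo-reflections}

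\begin{lemma}\label{lem:reflections}
The group \(W_X\) is generated by pseudo-reflections.
\end{lemma}
\begin{proof}
Let \(W_1\) be the subgroup that they generate. Put \(\kappa=k(Y)\), and let \(E_\kappa=\Spec A\) be the generic fiber of \(E\to Y\). Consider \(\pi:E_\kappa\to\fa_\kappa^*/W_X\). By \eqref{eq:conormal}, there is a linear map \(\sigma:\fa_\kappa^*\to E_\kappa\) such that \(\pi\sigma\) is the quotient map. The cone \(\pi^{-1}(0)\) meets the \(r\)-dimensional image of \(\sigma\) only at zero, so it has codimension at least \(r\). By homogeneity and semicontinuity, every fiber has codimension at least \(r\).

Since \(\Frac\cC\) is algebraically closed in \(k(E)\), the ring
\[
L=k(E)\otimes_{\Frac\cC}k(\fa^*)^{W_1}
\]
is a field, of degree \([W_X:W_1]\) over \(k(E)\). Let \(A'\) be the normalization of \(A\) in \(L\). It is nonnegatively graded, and its degree zero part \(\kappa'\) is a field.

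The map \(\fa^*/W_1\to\fa^*/W_X\) is \'etale in codimension one. By the bound on fibers, so is \(A\to A'\). Purity of the branch locus shows that \(A\to A'\) is \'etale. Its fiber at the origin is therefore reduced and equals \(\Spec\kappa'\), so \([W_X:W_1]=[\kappa':\kappa]\). Finally, \(\sigma\) and the quotient map \(\fa^*\to\fa^*/W_1\) give a \(\kappa\)-homomorphism \(A'\to\kappa(\fa^*)\). Hence \(\kappa'=\kappa\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:field}}\label{subsec:proof}

We must identify \(\cZ\) and \(\cC\) with \(\cZ(X)\) and \(\cC(X)\), prove centrality, and prove (3). Polynomiality in case (a) then follows from the Chevalley--Shephard--Todd theorem and \(\gr\cZ=\cC\).

\smallskip\noindent\emph{Embedding into differential operators.}
Let \(u\mapsto\check u\) be the antipode followed by the action map \(U\to\cD(X)\). On the common open subset of \(X\) and \(Y\), the formula
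\begin{equation}\label{eq:iota}
\iota(a\otimes u)=a\check u
\end{equation}
defines an equivariant map \(\cV\to\cD\). Its associated graded map is pullback along the surjective bundle map \(T^*X\to E\), up to sign. So \(\iota\) is injective and strict. It is multiplicative on \(\cZ\), because invariant operators commute with every \(\check u\). The rational map \(X\dashrightarrow Y\) is defined in codimension one, and \(X\) is smooth. Thus we obtain inclusions \(\cZ\subset\cZ(X)\) and \(\cC\subset\cC(X)\).

\smallskip\noindent\emph{Symbols.}
Let \(f\in\cC(X)\). The field \(\Frac\cC\) is algebraically closed in \(k(E)\), and hence in \(k(T^*X)\). So \(f=a/b\) with \(a,b\in\cC\). By \eqref{eq:conormal}, for general \(x\) there is a linear map \(\fa^*\to T_x^*X\) along which \(\cC\) restricts by \(\res\). Hence \(\res a/\res b\in S\), and \eqref{eq:saturated} gives \(f\in\cC\).

\smallskip\noindent\emph{Centrality.}
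Suppose that \(u\in\cD(X)^G\) does not commute with \(\cZ\). Let \(m\) be the maximum of \(\deg[u,z]-\deg z\) over \(0\ne z\in\cZ\). Then \(\ad u\) induces a nonzero derivation \(\gr\cZ\to\cO(T^*X)\) of degree \(m\). It kills \(\gr Z_0\), since \(Z_0\subset\overline U\). But \(\Frac\gr\cZ\) is separable algebraic over \(\Frac\gr Z_0\) by Lemma~\ref{lem:symbols}. This is a contradiction.

\smallskip\noindent\emph{Algebraic operators.}
Let \(u\in\cD(X)^G\), and put \(A=\cZ[u]\). This is a commutative domain. We claim that
\begin{equation}\label{eq:criterion}
\gr A\subset\cC\quad\Longrightarrow\quad u\in\cZ.
\end{equation}
The algebra \(\cC\) is finite over \(\gr\cZ\), with the same fraction field. So \(A\) is finite over \(\cZ\), and \(c\,\cC\subset\gr\cZ\) for some homogeneous \(c\ne0\). If \(u\notin\Frac\cZ\), then \(\cZ\oplus\cZ u\subset A\), and for every \(d\)
\[
2\dim F_d\cZ\le\dim F_{d+\deg u}A\le\dim F_{d+\deg u+\deg c}\cZ.
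\]
This contradicts polynomial growth. Since \(\cZ\) is normal, \eqref{eq:criterion} follows.

If \(u\in\cZ(X)\), then \(A\) has transcendence degree \(r\). Algebraically independent symbols lift to algebraically independent elements, so \(\gr A\) is algebraic over \(\gr\cZ\). Hence \(\gr A\subset\cC(X)=\cC\), and \(u\in\cZ\). This completes the proof of (1) and (2).

\smallskip\noindent\emph{The spherical case.}
Suppose that \(\fb^-\to T_xX\) is surjective for some, hence for general, \(x\). Then \(\fg_x+\fb^-=\fg\), so the limit \(\fs_o\) contains \(\fn\) and equals \(\fq\). Put \(\fp=\fq+\fh\), so that \(E_o=\fa^*\oplus\fp^\perp\). We claim that
\begin{equation}\label{eq:richardson}
\fq\cdot\xi\supset\fp^\perp\quad\text{for some }\xi\in E_o.
\end{equation}
Let \(\lambda\in\fa^*\) be general, with stabilizer \(\fm\) in \(\fg\).

In case (b), each point of \(\lambda+\fp^\perp\) has \(\lambda\) in the closure of its orbit. It therefore lies in the stable open set of general moment values, so its orbit is closed and equals \(G\lambda\). Hence \(\fp^\perp\subset\fg\cdot\lambda\). Comparing with the root decomposition gives \(\fp^\perp\subset\fn\cdot\lambda\), and we take \(\xi=\lambda\).

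In case (a), the characteristic is zero or very good. So \(\fp\) is parabolic, \(\fm\) is a Levi subalgebra, and an invariant form identifies \(\fp^\perp\) with the unipotent radical \(\fu\) of \(\fp\). By Richardson's theorem and the separability of nilpotent orbits \cite[\S\S2.9, 4.9]{Jantzen}, some \(e\in\fu\cap\fm\) satisfies \([\fp\cap\fm,e]=\fu\cap\fm\). Put \(\xi=\lambda+e\). Then \(\ad\xi\) is invertible on the sum of the remaining root spaces of \(\fu\), so \([\fp,\xi]=\fu\). Moreover \(\fq\) contains \(h_\alpha\) for all \(\alpha\in\Phi_0\). Thus \(\fp\) is the sum of \(\fq\) and the center of \(\fm\), and the latter kills \(\xi\). This proves \eqref{eq:richardson}.

By semicontinuity, \(\fg_x\cdot\xi\) has codimension at most \(r\) in \(E_x=T_x^*X\) for general \((x,\xi)\). So general \(G\)-orbits in \(T^*X\) have codimension at most \(r\). Hence \(\cO(T^*X)^G\) is algebraic over \(\cC\), and equals \(\cC\). Now \eqref{eq:criterion} gives \(\cD(X)^G=\cZ\). \qed

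\section{Arbitrary coefficient rings}\label{sec:rings}

\subsection{The integral model}

Return to the setting of Theorem~\ref{thm:ring}, and put \(F=\Frac\Lambda\). In case (A), take \(Y=\Spec\Lambda\) and \(\fs=\fk\). In case (B), take \(K=G\), \(o=x\), and \(\fs=\ker(\cO_Y\otimes\fg\to T_Y(-\log\partial))\). There, \eqref{eq:iota} identifies \(\cV\) with the sheaf of logarithmic differential operators. In both cases we obtain a model with \(\cZ(R)=\cZ_R\) and \(\cC(R)=\cC_R\).

By Theorem~\ref{thm:field}(3), invariant functions on \(T^*X_{\overline F}\) are integral over \(\Sym(\fg_{\overline F})^G\). In case (B) they therefore extend to the normal variety \(E_{\overline F}\). So in both cases \(\cC(\overline F)=\cC(X_{\overline F})\), which has dimension \(\dim\fa_F\). By Lemma~\ref{lem:specialization}, the model is full. The first assertion of Theorem~\ref{thm:ring} now follows from Theorem~\ref{thm:intersection}(1) and \eqref{eq:mult}.

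The space \(\fa_F^*\) is spanned by characters of \(T\). Put \(\Xi=X^*(T)\cap\fa_F^*\). Since \(\fa\) is a projective quotient of \(\fh\), we have \(\fa^*=\Xi\otimes\Lambda\).

Apply Proposition~\ref{prop:model} to the geometric generic fiber. The point \(x\) lies in the open \(B^-\)-orbit, so \eqref{eq:conormal} shows that the resulting linear group is \(W_X\). The affine actions agree as well, since two restrictions of maps \(w\bullet\) with the same linear part differ by a translation of finite order. Both actions preserve \(\Xi\), because they are induced by elements of \(W\). By flat base change,
\begin{equation}\label{eq:generic}
\cZ(F)=S_F^{W_X,\bullet},\qquad\cC(F)=S_F^{W_X}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ring}}

We prove the equalities
\begin{equation}\label{eq:goal}
\cZ(N)=(S\otimes N)^{W_X,\bullet},\qquad\cC(N)=(S\otimes N)^{W_X}
\end{equation}
for every \(\Lambda\)-module \(N\), assuming that \(N[2]=0\) or that \(W_X\) is faithful on \(\Xi/2\Xi\). They can be checked after localization at maximal ideals and faithfully flat extension. If \(\Lambda\) is a field, they follow from \eqref{eq:generic}. So we may assume that \(\Lambda\) is a complete discrete valuation ring with algebraically closed residue field \(k\).

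\smallskip\noindent\emph{Flat modules.}
The sequence \(0\to\cZ\to\cZ(F)\to\cZ(F/\Lambda)\) is exact, and its last term embeds in \(S\otimes F/\Lambda\). Hence \(\cZ=\cZ(F)\cap S=S^{W_X,\bullet}\). Likewise \(\cC=S^{W_X}\). This proves \eqref{eq:goal} for all flat \(N\). In particular it settles the case where \(k\) has characteristic \(2\) and \(N[2]=0\).

In all remaining cases, \(W_X\) acts faithfully on \(\Xi\otimes k\). For odd characteristic this is Minkowski's lemma on finite subgroups of \(\GL(\Xi)\).

\smallskip\noindent\emph{Every invariant polynomial lifts.}
Choose \(a\in\fa\) whose reduction has trivial stabilizer in \(W_X\), and put
\[
\Delta=\prod_{w\ne w'}(w\bullet a-w'\bullet a)\in S^{W_X,\bullet}=\cZ.
\]
Its symbol \(\delta\) is nonzero on both fibers. The dot action on \(\Spec S[\Delta^{-1}]\) is free, so this scheme is a \(W_X\)-torsor over \(\Spec\cZ[\Delta^{-1}]\). Galois descent gives
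\begin{equation}\label{eq:descent}
(S\otimes N)^{W_X,\bullet}[\Delta^{-1}]=\cZ[\Delta^{-1}]\otimes N.
\end{equation}
Thus every element of \((S\otimes N)^{W_X,\bullet}\) lies in \(\cZ(N)[\Delta^{-1}]\). By the intersection lemma, it lies in \(\cZ(N)\). The same argument with \(\delta\) gives \((S\otimes N)^{W_X}\subset\cC(N)\).

\smallskip\noindent\emph{The residue field.}
For \(\lambda\in\fa_k^*\) and \(w\in W_X\), the points \(\lambda\) and \(w\lambda\) of \(E_k\) are not separated by \(\cC=S^{W_X}\). Lemma~\ref{lem:specialization}(2) gives \(\cC(k)\subset S_k^{W_X}\), so equality holds.

Since \(\cZ(k)\supset S_k^{W_X,\bullet}\), we have \(\Frac\cZ(k)=k(\fa^*)^{W_1,\bullet}\) for a subgroup \(W_1\subset W_X\). Lemma~\ref{lem:symbols} gives
\[
k(\fa^*)^{W_1}=\Frac\gr\cZ(k)\subset\Frac\cC(k)=k(\fa^*)^{W_X}.
\]
Hence \(W_1=W_X\), and \eqref{eq:goal} holds for \(N=k\).

\smallskip\noindent\emph{Arbitrary modules.}
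Consider the natural map
\[
\cZ[\Delta^{-1}]\otimes N\longrightarrow\cZ(N)[\Delta^{-1}].
\]
It is surjective for \(N=\Lambda\), and for \(N=k\) by the preceding step and \eqref{eq:descent}. Its source is right exact in \(N\) and its target is left exact, so surjectivity is preserved by extensions. It is also preserved by filtered colimits, and hence holds for every \(N\). As \(\Delta\) acts injectively on \(S\otimes N\), it follows that \(\cZ(N)\subset(S\otimes N)^{W_X,\bullet}\). The same argument applies to \(\cC(N)\) and \(\delta\). This proves \eqref{eq:goal}, and taking \(N=R\) proves the theorem. \qed

\end{document}
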